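\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The Jacobian curve and the bifurcation conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Bifurcation Formula for pencils of
plane holomorphic germs, conjectured by Szawlowski and first proved by
Falla Luza, Fern\'andez-P\'erez, Mar\'in and Rosas. The main ingredient is an
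expression for the Milnor number of a form $a\,df+b\,dg$ in terms of its orders
along the branches of the Jacobian curve of $(f,g)$. It turns the formula into an
identity between orders of power series in one variable. The proof uses no
blow-ups and no indices of foliations, and it treats pencils with non-reduced
fibers at the same time as the others.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two coprime germs $f,g\in\OO=\C\{x,y\}$ vanishing at the origin determine a
pencil of curves $\alpha f+\beta g=0$ and a $1$-form $g\,df-f\,dg$ which
vanishes on each of them. This paper is about the relation between the Milnor
number of the form and the Milnor numbers of the curves.

For $P,Q,h\in\OO$ we write
\[
i_0(P,Q)=\dim_\C\OO/\langle P,Q\rangle,\qquad
\mu_0(P\,dx+Q\,dy)=i_0(P,Q),\qquad \mu_0(h)=\mu_0(dh),
\]
and we allow the value $\infty$. The \textbf{\textit{Milnor number of the pair}}
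is $\mu(f,g)=\mu_0(g\,df-f\,dg)$. The function
$[\alpha:\beta]\mapsto\mu_0(\alpha f+\beta g)$ takes a single value
$\mu_{gen}(f,g)$, the \textbf{\textit{generic Milnor number}}, at all but
finitely many points of $\PP^1$ (this is reproved below). The remaining points
form the \textbf{\textit{bifurcation set}} $\B(f,g)$. Denote by $0$ and $\infty$
the points $[1:0]$ and $[0:1]$, and put
$\B(f,g)^*=\B(f,g)\setminus\{0,\infty\}$. The conjecture of Szawlowski
\cite[Section~4]{Sa} is the \textbf{\textit{Bifurcation Formula}}
\[
\mu(f,g)=\mu_0(fg)+\sum_{[\alpha:\beta]\in\B(f,g)^*}
\bigl(\mu_0(\alpha f+\beta g)-\mu_{gen}(f,g)\bigr).
\]

Szawlowski settled the case of a smooth generator and the case
$\mu(f,g)=\infty$. The conjecture was then proved by Falla Luza,
Fern\'andez-P\'erez, Mar\'in and Rosas \cite[Theorem~4.6]{FFMR}. They give two
proofs, the only ones we know of. Both compute the Milnor number of a foliation
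from its reduction of singularities and a balanced divisor of separatrices. To
construct such a divisor for a pencil, both use the Riemann--Hurwitz formula, an
existence theorem for isolated separatrices and the $\mu$-constant theorem for
pencils. Versions of the formula for Tjurina numbers and for higher Milnor
numbers, which build on \cite{FFMR}, appear in \cite{FGS,FGRS}.

Our proof starts from the observation that every term of the formula is the
Milnor number of one of the forms
\[
g\,df-f\,dg,\qquad g\,df+f\,dg,\qquad \alpha\,df+\beta\,dg .
\]
We show that for every form $\eta=a\,df+b\,dg$ with $a,b$ coprime,
\[
\mu_0(\eta)=c+i_0(a,b)+\sum_j\ord\gamma_j^*\eta,
\]
where the $\gamma_j$ are the branches of the Jacobian curve $df\wedge dg=0$ and
$c$ does not depend on $\eta$. The term $c+i_0(a,b)$ is the same for the first
two forms. It therefore suffices to check the Bifurcation Formula on each branch,
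that is, for functions of one variable, and there one only has to compare
leading terms.

The use of the Jacobian curve is classical. Computing Milnor numbers along its
branches is the idea of Teissier's lemma \cite[Chapter~II, Proposition~1.2]{Te},
and its relation with the special fibers of a pencil was studied by Delgado and
Maugendre \cite{DM}. The work closest to ours is that of P\l oski \cite{Pl}, who
expressed each jump $\mu_0(f-tg)-\mu_{gen}(f,g)$ as the number of zeros of
$f/g-t$ on these branches. Lemma~\ref{jumps} below is his formula. What we add
is a single computation, valid for non-constant $a$ and $b$, which gives
$\mu(f,g)$ and $\mu_0(fg)$ together with the jumps. The proof does not rely on
any of these works.

The paper is organized as follows. Section~2 computes the Milnor number of
$a\,df+b\,dg$. Section~3 contains the identity in one variable, two examples,
the proof of the Bifurcation Formula, and its applications to semitame functions
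and unfoldings.

\section{Milnor numbers from the Jacobian curve}

Two germs are \textbf{coprime} if they have no common irreducible factor; in
particular a unit is coprime to every germ, including $0$. We write $\ord$ for
the order at $s=0$ on the field $K$ of meromorphic germs in one variable $s$,
with $\ord 0=\infty$ and $\ord(\varphi\,ds)=\ord\varphi$.

We use the basic facts on plane germs, for which see \cite{Ca}. The ring $\OO$ is
factorial. Two germs $a,b$ are coprime if and only if $i_0(a,b)<\infty$, if and
only if they have no common zero in a punctured neighborhood of the origin.
Finally, let $H\neq0$ and let $\gamma_1,\dots,\gamma_r$ be primitive
parametrizations of the irreducible factors of $H$, \emph{each repeated according
to its multiplicity}. We call them the \textbf{branches} of $H$; there are none
if $H$ is a unit. Then, for every $P\in\OO$,
\begin{equation}\label{int}
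i_0(P,H)=\sum_{j=1}^r\ord(P\circ\gamma_j).
\end{equation}
Here and below, both sides of an equality may be $\infty$. Only finite numbers
will ever be subtracted.

Our first lemma is a restatement of the exactness of the Koszul complex of two
coprime germs.

\begin{lemma}\label{koszul}
Let $U,V,W\in\OO^2$, and assume that the entries $U_1,U_2$ of $U$ are coprime.
Then
\[
i_0\bigl(\det(U,V),\det(U,W)\bigr)
=i_0(U_1,U_2)+\dim_\C\OO^2/\langle U,V,W\rangle .
\]
\end{lemma}

\begin{proof}
The map $\OO^2\to\OO$, $Z\mapsto\det(U,Z)=U_1Z_2-U_2Z_1$, has image
$I=\langle U_1,U_2\rangle$. Its kernel is $\OO\,U$, because $U_1$ and $U_2$ are
coprime. Hence
\[
\OO^2/\langle U,V,W\rangle\simeq I/\langle\det(U,V),\det(U,W)\rangle .
\]
Take dimensions and add $\dim_\C\OO/I$ to both sides.
\end{proof}

From now on $f,g\in\OO$ are coprime and vanish at the origin. Their Jacobian
$J=f_xg_y-f_yg_x$ is not identically zero. Indeed, the map $(f,g)$ has an
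isolated zero, so it has a representative with finite fibers; but if $J=0$, then
near a point where $df\neq0$ the function $g$ would be constant on the level
curves of $f$. Let $\gamma_1,\dots,\gamma_r$ be the branches of $J$, and set
\[
u_j=f\circ\gamma_j,\qquad v_j=g\circ\gamma_j .
\]
These series vanish at $s=0$, and by coprimality they are not both identically
zero. In particular $(u_j',v_j')$ is a non-zero vector of $K^2$.

\begin{proposition}\label{milnor}
There is an integer $c$, depending only on $f$ and $g$, such that for all coprime
$a,b\in\OO$ the form $\eta=a\,df+b\,dg$ satisfies
\[
\mu_0(\eta)=c+i_0(a,b)+\sum_{j=1}^r\ord\gamma_j^*\eta .
\]
\end{proposition}

\begin{proof}
Put $X=(f_x,g_x)$ and $Y=(f_y,g_y)$, so that $J=\det(X,Y)$. The vectors
$X\circ\gamma_j$ and $Y\circ\gamma_j$ of $K^2$ are linearly dependent, and by the
chain rule their span contains $(u_j',v_j')$. So their span is the line
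$K\cdot(u_j',v_j')$. In particular, for each $j$ there is at most one
$\lambda\in\C$ with $(X+\lambda Y)\circ\gamma_j=0$. The statement is invariant
under the linear substitution $(x,y)\mapsto(x,y+\lambda x)$, which replaces $X$
by $X+\lambda Y$. Thus we may assume that $X\circ\gamma_j\neq0$ for all $j$, that
is,
\begin{equation}\label{rho}
X\circ\gamma_j=\rho_j\cdot(u_j',v_j'),\qquad\rho_j\in K\setminus\{0\}.
\end{equation}
Then $f_x$ and $g_x$ are coprime, since a common irreducible factor would divide
$J$ and make $X$ vanish on some $\gamma_j$.

Now write $\eta=P\,dx+Q\,dy$ and put $W=(b,-a)$. Then
\[
P=af_x+bg_x=\det(W,X),\qquad Q=af_y+bg_y=\det(W,Y).
\]
Let $N=\dim_\C\OO^2/\langle W,X,Y\rangle$. Lemma~\ref{koszul}, applied to the
triples $(W,X,Y)$ and $(X,W,Y)$, gives
\[
i_0(P,Q)=i_0(a,b)+N,\qquad i_0(P,J)=i_0(f_x,g_x)+N.
\]
Therefore $\mu_0(\eta)=i_0(a,b)+i_0(P,J)-i_0(f_x,g_x)$. By \eqref{rho} we have
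$(P\circ\gamma_j)\,ds=\rho_j\,\gamma_j^*\eta$, so \eqref{int} yields
\[
i_0(P,J)=\sum_j\ord\rho_j+\sum_j\ord\gamma_j^*\eta .
\]
The statement follows with $c=\sum_j\ord\rho_j-i_0(f_x,g_x)$.
\end{proof}

\section{The bifurcation conjecture}

We need two lemmas. The first is the Bifurcation Formula for functions of one
variable. The second reads off the bifurcation fibers from the branches of $J$.

\begin{lemma}\label{onevar}
Let $u,v\in\C\{s\}$ vanish at $0$ and not both be identically zero. Put
$m=\min(\ord u,\ord v)$ and
\[
e(\tau)=\ord(\alpha u+\beta v)-m,\qquad\tau=[\alpha:\beta]\in\PP^1 .
\]
Then $e\geq0$, there is exactly one point at which $e\neq0$, and
\[
\ord(vu'-uv')=\ord(vu'+uv')+\sum_{\tau\neq0,\infty}e(\tau).
\]
\end{lemma}

\begin{proof}
Clearly $e\geq0$. The coefficient of $s^m$ in $\alpha u+\beta v$ is a non-zero
linear form in $(\alpha,\beta)$, and $e\neq0$ exactly at its zero
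$\tau_0\in\PP^1$. Since $vu'+uv'=(uv)'$, we have
$\ord(vu'+uv')=\ord u+\ord v-1$. Moreover, for $p,q\in\C\{s\}$,
\begin{equation}\label{wronskian}
\ord p\neq\ord q\quad\Longrightarrow\quad\ord(qp'-pq')=\ord p+\ord q-1 .
\end{equation}
This is trivial if $p$ or $q$ is zero. Otherwise it follows by applying
$s^l(s^k)'-s^k(s^l)'=(k-l)s^{k+l-1}$ to the leading terms.

If $\ord u\neq\ord v$, then $\tau_0\in\{0,\infty\}$. The sum in the statement is
zero, and \eqref{wronskian} gives the result. If $\ord u=\ord v=m$, then
$\tau_0=[1:\beta]$ with $\beta\neq0$, and $w=u+\beta v$ has order
$m+e(\tau_0)>m$. By \eqref{wronskian},
\[
\ord(vu'-uv')=\ord(vw'-wv')=(2m-1)+e(\tau_0),
\]
as required.
\end{proof}

Let $m_j$ and $e_j$ be the integer and the function that Lemma~\ref{onevar}
attaches to $(u_j,v_j)$.

\begin{lemma}[cf.\ P\l oski \cite{Pl}]\label{jumps}
The generic Milnor number exists and is finite. For every
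$\tau=[\alpha:\beta]\in\PP^1$,
\[
\mu_0(\alpha f+\beta g)-\mu_{gen}(f,g)=\sum_{j=1}^re_j(\tau).
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{milnor} to the constants $(a,b)=(\alpha,\beta)$, for which
$i_0(a,b)=0$. Since $\ord(\alpha u_j'+\beta v_j')=m_j-1+e_j(\tau)$, we get
\[
\mu_0(\alpha f+\beta g)=c+\sum_j(m_j-1)+\sum_je_j(\tau).
\]
The last sum vanishes outside a set of at most $r$ points. Hence
$\mu_{gen}(f,g)=c+\sum_j(m_j-1)$.
\end{proof}

For comparison, we compute the jumps in the two examples that are treated by
desingularization in \cite[Section~4]{FFMR}.

\begin{example}[Genzmer]
Let $f=xy+y^2+x^3$ and $g=xy$. Then $J=3x^3-2y^2$ has the single branch
$(6s^2,18s^3)$, on which $g$ has order $5$ and $f-g$ has order $6$. So $f-g$ is
the only bifurcation fiber, and its jump is $1$. On the other hand,
\[
\mu(f,g)=i_0\bigl(y(2x^3-y^2),\,x(y^2-x^3)\bigr)=12,\qquad\mu_0(fg)=11 .
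\]
\end{example}

\begin{example}[Szawlowski]
Let $g=y(y^2-3x^2)$ and $f=x^3+y^5+g$. Then $J=3x(3xy^2-3x^3+10y^5)$ has four
branches, given by $y=s$ and
\[
x=0,\qquad x=-\tfrac{10}{3}s^3+\cdots,\qquad
x=s+\tfrac53s^3+\cdots,\qquad x=-s+\tfrac53s^3+\cdots .
\]
On each of them $m_j=3$, and one fiber has order $5$. These fibers are $f-g$,
$f-g$, $2f-g$ and $2f-3g$, respectively. So the bifurcation fibers are $f-g$,
$2f-g$ and $2f-3g$, with jumps $4$, $2$ and $2$.
\end{example}

\subsection{Proof of the Bifurcation Formula}

\begin{theorem}[Bifurcation Formula]\label{main}
For all coprime germs $f,g\in\C\{x,y\}$ vanishing at the origin, the equality
\[
\mu(f,g)=\mu_0(fg)+\sum_{[\alpha:\beta]\in\B(f,g)^*}
\bigl(\mu_0(\alpha f+\beta g)-\mu_{gen}(f,g)\bigr)
\]
holds in $\mathbb{N}\cup\{\infty\}$.
\end{theorem}

\begin{proof}
Proposition~\ref{milnor}, with $(a,b)=(g,-f)$ and with $(a,b)=(g,f)$, gives
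\begin{align*}
\mu(f,g)&=c+i_0(f,g)+\sum_j\ord(v_ju_j'-u_jv_j'),\\
\mu_0(fg)&=c+i_0(f,g)+\sum_j\ord(v_ju_j'+u_jv_j').
\end{align*}
Applying Lemma~\ref{onevar} to each pair $(u_j,v_j)$, we obtain
\[
\mu(f,g)=\mu_0(fg)+\sum_{\tau\neq0,\infty}\ \sum_je_j(\tau).
\]
By Lemma~\ref{jumps}, the inner sum at $\tau=[\alpha:\beta]$ equals
$\mu_0(\alpha f+\beta g)-\mu_{gen}(f,g)$, which is zero unless $\tau\in\B(f,g)$.
\end{proof}

\begin{remark}
We have not assumed that the generators are generic, nor that the fibers or the
Jacobian curve are reduced. A plane curve germ has finite Milnor number exactly
when it is reduced, so the theorem includes the known fact that $\mu(f,g)<\infty$
if and only if every fiber of the pencil is reduced.
\end{remark}

\subsection{Semitame functions and universal unfoldings}

The two applications given in \cite[Section~4]{FFMR} follow as they do there. The
germ $f/g$ is \textbf{semitame} \cite{BP,Sa} when $\B(f,g)^*$ is empty. The
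number
\[
\nu(f,g)=\dim_\C\langle f,g\rangle/\langle gf_x-fg_x,\ gf_y-fg_y\rangle,
\]
when finite, counts the parameters of Suwa's universal unfolding of $f/g$
\cite{Su}.

\begin{corollary}
Let $f,g$ be coprime reduced germs vanishing at the origin. Then
$\mu(f,g)\geq\mu_0(fg)$, and equality holds exactly when $f/g$ is semitame.
Moreover,
\[
\nu(f,g)=\mu_0(fg)-i_0(f,g)+\sum_{[\alpha:\beta]\in\B(f,g)^*}
\bigl(\mu_0(\alpha f+\beta g)-\mu_{gen}(f,g)\bigr).
\]
\end{corollary}

\begin{proof}
Here $\mu_0(fg)$ is finite, and by Lemma~\ref{jumps} every term of the sum in
Theorem~\ref{main} is positive. This proves the first assertion. The second
follows from Theorem~\ref{main} and $\mu(f,g)=i_0(f,g)+\nu(f,g)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} A. Bodin and A. Pichon, \emph{Meromorphic functions, bifurcation
sets and fibred links}, Math. Res. Lett. \textbf{14} (2007), 413--422.

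\bibitem{Ca} E. Casas-Alvero, \emph{Singularities of plane curves}, London Math.
Soc. Lecture Note Ser. 276, Cambridge University Press, 2000.

\bibitem{DM} F. Delgado and H. Maugendre, \emph{Special fibres and critical locus
for a pencil of plane curve singularities}, Compositio Math. \textbf{136} (2003),
69--87.

\bibitem{FFMR} M. Falla Luza, A. Fern\'andez-P\'erez, D. Mar\'in and R. Rosas,
\emph{Indices of holomorphic foliations and the bifurcation conjecture},
arXiv:2508.10708.

\bibitem{FGRS} A. Fern\'andez-P\'erez, E. R. Garc\'ia Barroso, M. Ribeiro and
N. Saravia-Molina, \emph{The $k$-th Milnor and Tjurina numbers: conjectures and a
bifurcation formula for pairs}, arXiv:2611.20173.

\bibitem{FGS} A. Fern\'andez-P\'erez, E. R. Garc\'ia Barroso and
N. Saravia-Molina, \emph{On Milnor and Tjurina numbers of pairs of holomorphic
function germs}, arXiv:2607.13717.

\bibitem{Pl} A. P\l oski, \emph{On special values for pencils of plane curve
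singularities}, Univ. Iagel. Acta Math. \textbf{42} (2004), 7--13.

\bibitem{Su} T. Suwa, \emph{Unfoldings of meromorphic functions}, Math. Ann.
\textbf{262} (1983), 215--224.

\bibitem{Sa} A. Szawlowski, work introducing the Milnor number of a pair and the
bifurcation conjecture, cited here as reported in \cite[Sections~1 and~4]{FFMR}.

\bibitem{Te} B. Teissier, \emph{Cycles \'evanescents, sections planes et
conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973), 285--362.

\end{thebibliography}

\end{document}
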